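\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\til}[1]{\widetilde{#1}}

\title{Two-sided deviation inequalities for Banach-valued $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare, from above and from below, the tail of a $U$-statistic of order $m$
with that of the largest of its quantiles given at most $m$ observations. The two
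bounds differ by the $m$-th power of a Poisson variable, and this factor is
optimal. The data are only assumed independent, and there is no condition on the
kernels or on the separable Banach space. For degenerate kernels we obtain
explicit bounds. They sharpen an inequality of Giraudo, hold exactly in the spaces
of type $p$, and extend the exponential inequality of Adamczak and Lata\l a to
unbounded kernels. We give applications to rates in the law of large numbers and
to a Fuk--Nagaev inequality.
\end{abstract}

\maketitle

\section{Deviation inequalities for $U$-statistics}

\subsection{Introduction and motivations}

Let $\xi=(\xi_1,\dots,\xi_N)$ have independent coordinates, with values in a
measurable space $S$ and not necessarily with the same law. Let $\B$ be a
separable Banach space. We write $[n]=\{1,\dots,n\}$ and $x_s=(x_i)_{i\in s}$ for
$s\subset[N]$. Given measurable kernels $h_I\colon S^I\to\B$, indexed by the sets
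$I\subset[N]$ of cardinality $m\geq1$, put
\[
U_n=\sum_{I\subset[n]}h_I(\xi_I),\qquad U^*=\max_{n\leq N}\norm{U_n}.
\]
The kernels are \emph{degenerate} if they are integrable and
$\E[h_I(\xi_I)\mid\xi_{I\setminus\{i\}}]=0$ for all $i\in I$. For $p\in(1,2]$ and
$|s|\leq m$, let
\begin{equation}\label{eq:Y}
Y_s(x_s)=\Big(\sum_{I\supset s}\E\norm{h_I(x_s,\xi_{I\setminus s})}^p\Big)^{1/p}.
\end{equation}

Our starting point is the main theorem of Giraudo \cite{G1}. Suppose that the data
are i.i.d., the kernels are degenerate, $\B$ is $r$-smooth and $1<p\leq r$. Up to
the value of $K=K(m,p,q,\B)$, the theorem states that for all $q,t>0$,
\begin{equation}\label{eq:Giraudo}
\PP(U^*>t)\leq K\Big(\frac{Y_\emptyset}{t}\Big)^q
+K\sum_{1\leq|s|\leq m}\int_0^1u^{q-1}\PP\big(Y_s(\xi_s)>tu\big)\,du .
\end{equation}
This bound is well suited to heavy tails. However, it needs smoothness and
moments, it has no converse, it adds up events which may overlap heavily, and it
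shows no exponential decay. Exponential inequalities which reflect the tail of
the limiting Gaussian chaos are known for bounded kernels \cite{GLZ,A,AL}.

We first determine the random variable which governs the tail when no assumption
is made. We then return to degenerate kernels and prove bounds which contain both
\eqref{eq:Giraudo} and these exponential inequalities. Throughout, $\Pi$ is a
Poisson variable of mean one and $\Theta$ is an exponential variable of mean one.
Both are independent of $\xi$. We write $\norm{X}_q=(\E\norm X^q)^{1/q}$.

\subsection{A two-sided deviation inequality}

We call $f\colon S^N\to\B$ a \emph{polynomial of degree at most $m$} if
$f(x)=\sum_{|I|\leq m}h_I(x_I)$ with measurable $h_I$. For instance, $U^*$ is the
norm of the polynomial $(U_n)_{n\leq N}$, with values in $\B^N$ under the maximum
norm. A \emph{section} is a point $x_s\in S^s$ with $|s|\leq m$, the case
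$s=\emptyset$ included. For any $s\subset[N]$ and any function $g$ on $S^N$, we
write $g[x_s]$ for the random variable $g(x_s,\xi_{s^c})$. Given $\tau\in(0,1)$,
define
\[
Q_s(x_s)=\inf\{y\geq0:\PP(\norm{f[x_s]}>y)\leq\tau\},\qquad
M=\max_{|s|\leq m}Q_s(\xi_s).
\]
Thus $M$ is the largest quantile of $\norm{f(\xi)}$ given at most $m$
observations.

\begin{Theorem}\label{thm:main}
There exist $\tau\in(0,1)$ and $C\geq1$, depending only on $m$, such that for
every separable Banach space $\B$, every polynomial $f\colon S^N\to\B$ of degree
at most $m$ and every $t>0$,
\begin{equation}\label{eq:main}
C^{-1}\,\PP(M>t)\leq\PP(\norm{f(\xi)}>t)\leq C\,\PP\big(C(1+\Pi)^mM>t\big).
\end{equation}
\end{Theorem}

The Poisson factor is optimal. Indeed, let the $\xi_i$ be Bernoulli variables of
mean $1/N$ and $f(\xi)=\binom{\xi_1+\dots+\xi_N}{m}$. Then $M\leq(m+1/\tau)^m$ by
Markov's inequality, whereas $f(\xi)$ converges in law to $\binom{\Pi}{m}$ as
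$N\to\infty$. So any variable $W$ which can replace $(1+\Pi)^m$ satisfies
$\PP(\binom\Pi m>t)\leq C'\PP(C'W>t)$ for all $t>0$.

A random factor is no longer needed if quantiles are replaced by increments. Let
$\xi'$ be an independent copy of $\xi$, let $\xi^{(i)}$ be $\xi$ with $\xi_i$
replaced by $\xi_i'$, and put $D=\max_i\norm{f(\xi)-f(\xi^{(i)})}$. The next
result extends the inequalities of L\'evy and Hoffmann-J\o rgensen to any degree.

\begin{Theorem}\label{thm:HJ}
There exists $C$, depending only on $m$, such that for $f$ as in
Theorem~\ref{thm:main}, all $t>0$ and all integers $k\geq1$, we have
$\PP(D>Ct)\leq C\,\PP(\norm{f(\xi)}>t)$ and
\begin{equation}\label{eq:HJ}
\PP(\norm{f(\xi)}>Ck^mt)\leq Ck^m\,\PP(D>t)+\big(C\,\PP(\norm{f(\xi)}>t)\big)^k.
\end{equation}
\end{Theorem}

\subsection{Deviation inequalities for degenerate kernels}

Recall that $\B$ has \emph{type $p$} with constant $T$ if
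$\norm{\sum_i\varepsilon_ib_i}_p\leq T(\sum_i\norm{b_i}^p)^{1/p}$ for all finite
sequences $(b_i)$ in $\B$, where the $\varepsilon_i$ are independent random signs.
Let $p'=p/(p-1)$ and, for $0\leq j\leq m$,
\[
M_j=\max_{|s|=j}Y_s(\xi_s),\qquad a_j=j+\frac{m-j}{p'}.
\]

\begin{Theorem}\label{thm:type}
Let $\B$ have type $p\in(1,2]$ with constant $T$. There exists $C=C(m,p,T)$ such
that for all degenerate kernels and all $t>0$,
\begin{equation}\label{eq:type}
\PP(U^*>t)\leq C\sum_{j=0}^m\PP\big(C\,\Theta^{a_j}M_j>t\big).
\end{equation}
\end{Theorem}

Theorem~\ref{thm:type} implies \eqref{eq:Giraudo} for all $q$ at once. To see
this, note that an $r$-smooth space has type $p$ for $p\leq r$, that
$\E\min\{1,Y/t\}^q=q\int_0^1u^{q-1}\PP(Y>tu)\,du$, and that
\[
\PP(C\Theta^{a}M_j>t)\leq\big(1+C^q\,\Gamma(1+aq)\big)\,\E\min\{1,M_j/t\}^q.
\]
It remains to bound the maximum over $s$ by a sum. Thus \eqref{eq:type} replaces
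the sums in \eqref{eq:Giraudo} by maxima and the polynomial weights by exponential
ones. For example, its first term is $C\exp(-(t/CY_\emptyset)^{p'/m})$. It also
covers more spaces: smooth spaces are reflexive, while some spaces of type $2$ are
not \cite{James}.

In a Hilbert space the bound can be refined. Take $p=2$, let $S$ be Polish, and
equip $\Omega=[N]\times S$ with the measure
$\mu=\sum_i\delta_i\otimes\mathrm{law}(\xi_i)$. Let $H\in L^2(\mu^d;\B)$ and let
$\cP=\{J_0,\dots,J_k\}$ be a partition of $\{0,\dots,d\}$ with $0\in J_0$. Set
$\deg\cP=k$ and
\begin{equation}\label{eq:norms}
\norm{H}_{\cP}=\sup\int\big\langle H(\omega),g_0(\omega_{J_0\setminus\{0\}})\big\rangle
\prod_{l=1}^kg_l(\omega_{J_l})\,d\mu^d(\omega).
\end{equation}
The supremum runs over functions of $L^2$ norm at most one, with $g_0$ valued in
$\B$ and the others real. These are the norms of \cite{AL}. For $k=0$ we get the
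$L^2$ norm, which dominates all the others. To a section $x_s$, with $d=m-|s|$, we
attach the symmetric function
\[
H_{x_s}\big((i_1,z_1),\dots,(i_d,z_d)\big)=h_{s\cup\{i_1,\dots,i_d\}}(x_s,z),
\]
where $z_l$ occupies the coordinate $i_l$. It is set to $0$ unless the $i_l$ are
distinct and outside $s$. Let $Y_{s,k}(x_s)=\max_{\deg\cP=k}\norm{H_{x_s}}_\cP$
(infinite if $H_{x_s}\notin L^2$) and $M_{j,k}=\max_{|s|=j}Y_{s,k}(\xi_s)$.

\begin{Theorem}\label{thm:Hilbert}
Let $\B$ be a Hilbert space. There exists $C=C(m)$ such that for all degenerate
square integrable kernels and all $t>0$,
\[
\PP(U^*>t)\leq C\sum_{j,k\geq0,\ j+k\leq m}\PP\big(C\,\Theta^{j+k/2}M_{j,k}>t\big).
\]
\end{Theorem}

\begin{Proposition}\label{prop:opt}
\begin{enumerate}
\item If \eqref{eq:type} holds in $\B$ for some $m$ and $C$, for all $N$ and all
degenerate kernels, then $\B$ has type $p$.
\item Let $\B=\R$ and $p=2$. Then \eqref{eq:type} becomes false if any one of the
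exponents $a_j$ is lowered.
\item Let $\B=\R$, $p=2$, $m\geq2$ and $q>2$. There is no constant $K$ such that
$\PP(U^*>t)\leq K(M_0/t)^q+K\sum_{j\geq1}\PP(M_j>t/K)$ for all $N$, all degenerate
kernels and all $t>0$.
\end{enumerate}
\end{Proposition}

For $m=1$, the inequality in (3) is that of Fuk and Nagaev. So for $m\geq2$ the
factor $\Theta$, like the integrals in \eqref{eq:Giraudo}, cannot simply be
dropped.

\subsection{A moment inequality}

\begin{Corollary}\label{cor:moments}
Let $f$ and $M$ be as in Theorem~\ref{thm:main}. Let
$\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Phi(0)=0$ and
$\Phi(2t)\leq K\Phi(t)$ for all $t$. Then
\[
C_m^{-1}\,\E\Phi(M)\leq\E\Phi(\norm{f(\xi)})\leq C_{m,K}\,\E\Phi(M).
\]
Moreover, for $q\geq2$,
\begin{equation}\label{eq:Ros}
\norm{f(\xi)}_q\leq C_m\Big(\frac q{\log q}\Big)^m
\Big\lVert\max_{|s|\leq m}\E\big[\norm{f(\xi)}\mid\xi_s\big]\Big\rVert_q .
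\end{equation}
\end{Corollary}

The choice $\Phi(u)=\min\{1,u/t\}^q$ gives a two-sided counterpart of
\eqref{eq:Giraudo}, valid in every Banach space. The binomial example above shows
that the order of the constant in \eqref{eq:Ros} is optimal.

The closest earlier results known to us are the following.
\begin{itemize}
\item For $m=1$, \eqref{eq:Ros} is due to Talagrand \cite{Tal}, and two-sided tail
estimates are given in \cite{HMS}.
\item Klass and Nowicki \cite{KN1,KN2} found the order of $\E\Phi(|U_N|)$ for real
$U$-statistics of order two. Corollary~\ref{cor:moments} treats every order and
every space, with a different comparison quantity.
\item Gin\'e, Lata\l a and Zinn \cite{GLZ} compared moments with moments of maxima
of conditional moments, for non-negative or degenerate real kernels. They obtained
the constant $(q/\log q)^m$ in that setting. See also \cite{Zhang,Rz}, and
\cite{GZ} for a Hoffmann-J\o rgensen moment inequality for $U$-processes.
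\item Adamczak \cite{A} and Adamczak and Lata\l a \cite{AL} proved moment
inequalities in Banach and Hilbert spaces, and deduced tail bounds for bounded
kernels. We use only the bounded case of \cite[Theorem~1]{AL}. Integrating
Theorem~\ref{thm:Hilbert} gives back the general case, in undecoupled form.
\item For unbounded kernels, \cite{CK} treats order two under sub-Weibull
assumptions. The Hilbert space bound of \cite{G2} is expressed through the tail of
$\sum_I\norm{h_I}^2$ and does not involve the norms \eqref{eq:norms}.
\item Meller \cite{Meller} obtained two-sided moment estimates, with constants
free of $q$, for chaoses in symmetric variables with regular moment growth. On
that class they are more precise than Corollary~\ref{cor:moments}.
\end{itemize}
Two things are not achieved here. When the tail is light, the two sides of
\eqref{eq:main} need not have the same order. We also have no analogue of
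Theorem~\ref{thm:Hilbert} in general Banach spaces.

\section{Applications}\label{sec:app}

In this section the data are i.i.d.\ and $h_I=h$ is a fixed symmetric degenerate
kernel.

\subsection{Rates in the law of large numbers}

Sufficient moment conditions for such rates are given in \cite{G1}.
Theorem~\ref{thm:HJ} yields a necessary and sufficient condition. Let $D_n$ be the
variable $D$ attached to the polynomial $(U_k)_{k\leq n}$.

\begin{Corollary}\label{cor:BK}
Let $\B$ have type $p$, let $\E\norm{h(\xi_{[m]})}^p<\infty$, $\alpha>m/p$ and
$\gamma\in\R$. Then
$\sum_nn^\gamma\PP(\max_{k\leq n}\norm{U_k}>\varepsilon n^\alpha)$ is finite for
all $\varepsilon>0$ if and only if $\sum_nn^\gamma\PP(D_n>\varepsilon n^\alpha)$
is finite for all $\varepsilon>0$.
\end{Corollary}

For $m=1$ we have $D_n=\max_{i\leq n}\norm{h(\xi_i)-h(\xi_i')}$, as in the
theorem of Baum and Katz.

\subsection{A Fuk--Nagaev inequality}

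Let $\B$ be a Hilbert space and $S$ be Polish. Put
$\sigma_k=\max_{\deg\cP=k}\norm h_\cP$, where the norms \eqref{eq:norms} are now
taken with the law of $\xi_1$ in place of $\mu$. Put also
$R_j=\E[\norm{h(\xi_{[m]})}^2\mid\xi_{[j]}]^{1/2}$.

\begin{Corollary}\label{cor:FN}
There exists $C=C(m)$ such that for all $q\geq2$ and $t>C\sigma_0$,
\[
\PP(U^*>tN^{m/2})\leq C\exp\Big(-\min_{1\leq k\leq m}\Big(\frac t{C\sigma_k}\Big)^{2/k}\Big)
+\frac{C_{m,q}}{t^q}\sum_{j=1}^mN^{j(1-q/2)}\,\E R_j^q .
\]
\end{Corollary}

For real kernels, the first term is the tail bound for the limiting Gaussian
chaos, which is sharp up to constants \cite{Lat}. In its place,
\eqref{eq:Giraudo} gives a multiple of $(\sigma_0/t)^q$.

\section{Proofs}

The plan is to remove the sections on which the statistic is large and to bound
high moments of what remains. We do this at all scales, conditioning each time on
one section which is exceptional at the next scale.

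The letter $C$ denotes constants which depend only on $m$, and also on $p$ and $T$
when type $p$ is assumed. Let $E_s$ be integration over the coordinates in $s$,
with $E_i=E_{\{i\}}$, and let
\[
L_s=\prod_{i\in s}(\mathrm{Id}-E_i),\qquad
T_\rho=\prod_{i=1}^N(E_i+\rho L_i),\quad 0\leq\rho\leq1 .
\]
Thus $T_\rho g(x)$ is the mean of $g$ when each coordinate of $x$ is kept with
probability $\rho$ and resampled otherwise. For bounded real $g$, the Hoeffding
components $g_r=L_rE_{r^c}g$ are orthogonal, and
$E_{s^c}g=\sum_{r\subset s}g_r$ at every point.

\subsection{Exceptional sections}

A \emph{family} is a collection $\fB=(B_s)_{|s|\leq m}$ of measurable sets
$B_s\subset S^s$. Its \emph{weight} is $w(\fB)=\sum_s\PP(\xi_s\in B_s)$. A point
$x_s$, with $s$ of any size, \emph{meets} $\fB$ if $x_r\in B_r$ for some
$r\subset s$. Otherwise it \emph{avoids} $\fB$.

The first lemma is what allows us to use maxima instead of sums. Its use of
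Hoeffding components is in the spirit of Bourgain's appendix to \cite{Fr}.

\begin{Lemma}\label{lem:cover}
Let $A\subset S^N$ be measurable and $\theta\in(0,1]$. There is a family $\fB$
with $w(\fB)\leq4^m\theta^{-2}\PP(\xi\in A)$ which is met by every section $x_s$
such that $\E\,\ind_A[x_s]\geq\theta$.

In particular, for every family $\fE$ there is a family $\fB$ with
$w(\fB)\leq4^m\PP(\xi\text{ meets }\fE)$ such that every section avoiding $\fB$
avoids $\fE$.
\end{Lemma}

\begin{proof}
Let $g=\ind_A$ and $B_r=\{|g_r|\geq2^{-m}\theta\}$. Chebyshev's inequality and
$\sum_r\E g_r^2=\PP(\xi\in A)$ give the bound on the weight. If
$\sum_{r\subset s}g_r(x_r)\geq\theta$, one of these at most $2^m$ terms is at
least $2^{-m}\theta$. For the last claim, take $\theta=1$ and let $A$ be the set
of points meeting $\fE$.
\end{proof}

Call $\fB$ \emph{$\eta$-closed} if every section $x_s$ avoiding $\fB$ satisfies
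\begin{equation}\label{eq:closed}
\sum_{r\not\subset s,\ |r|\leq m}\PP\big((x_{r\cap s},\xi_{r\setminus s})\in B_r\big)\leq\eta .
\end{equation}
In this case $(x_s,\xi_{s^c})$ avoids $\fB$ with probability at least $1-\eta$.
The next construction is similar to one of Lata\l a and Zinn \cite{LZ}.

\begin{Lemma}\label{lem:closure}
For $\eta\in(0,1]$, every family $\fB$ is contained in an $\eta$-closed family
$\fB'$ with $w(\fB')\leq C\eta^{-m}w(\fB)$.
\end{Lemma}

\begin{proof}
By decreasing induction on $|u|$, define
\[
B'_u=B_u\cup\Big\{x_u:\sum_{r\supsetneq u,\ |r|\leq m}
\PP\big((x_u,\xi_{r\setminus u})\in B'_r\big)>2^{-m}\eta\Big\}.
\]
Grouping the sets $r$ according to $u=r\cap s$ gives \eqref{eq:closed}. Let
$w_j=\sum_{|u|\geq j}\PP(\xi_u\in B_u')$. Then $w_m\leq w(\fB)$, and Markov's
inequality gives $w_j\leq w(\fB)+(1+4^m/\eta)w_{j+1}$. It remains to iterate.
\end{proof}

\begin{Lemma}\label{lem:scales}
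Let $A\subset S^N$ be measurable, let $(\fB_k)_{k\geq0}$ be families and let
$\alpha_k\to0$. Suppose that for every $k$ and every section $x_s$, the point
$(x_s,\xi_{s^c})$ lies in $A$ and avoids $\fB_k$ with probability at most
$\alpha_k$. Then
\[
\PP(\xi\in A)\leq w(\fB_0)+\sum_{k\geq0}\alpha_k\,w(\fB_{k+1}).
\]
\end{Lemma}

\begin{proof}
Taking $s=\emptyset$, we see that almost every point of $A$ meets some $\fB_k$.
It then meets $\fB_0$, or it avoids $\fB_k$ and meets $\fB_{k+1}$ for some $k$. In
the second case, take a union bound over the sets $s$ for which $\xi_s$ belongs to
$\fB_{k+1}$, and condition on $\xi_s$.
\end{proof}

\subsection{Polynomials with bounded sections}

We need two algebraic facts. First, let $f$ have degree at most $m$ and
$z\in S^N$. Put
$\Delta^z_I(x_I)=\sum_{u\subset I}(-1)^{|I\setminus u|}f(x_u,z_{u^c})$. This
vanishes for $|I|>m$, so M\"obius inversion gives, for every $r\subset[N]$,
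\begin{equation}\label{eq:Mobius}
f(x_r,z_{r^c})=\sum_{I\subset r,\ |I|\leq m}\Delta^z_I(x_I).
\end{equation}
Second, let $P$ be a $\B$-valued polynomial of degree at most $m$ in one real
variable, and let $\rho_0,\dots,\rho_m\in[0,1]$ be at mutual distances at least
$\theta$. By Lagrange's formula,
\begin{equation}\label{eq:Lagrange}
P(1)\text{ and the coefficients of }P\text{ have norm at most }
C\theta^{-m}\sum_l\norm{P(\rho_l)}.
\end{equation}
This way of extracting homogeneous parts goes back to Kwapie\'n \cite{Kw}.

\begin{Proposition}\label{prop:bounded}
There exists $\tau_0=\tau_0(m)\in(0,2^{-m})$ with the following property. Let $f$
have degree at most $m$, let $y>0$, and suppose that
$\PP(\norm{f[x_s]}>y)\leq\tau_0$ for every section. Then, for every section and
every $q\geq2$,
\[
\norm{f[x_s]}_q\leq C(q/\log q)^my .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: $f$ is bounded.} We use induction on the degree $d\leq m$, the case
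$d=0$ being clear. Fix $z$. If $|I|=d$, then $\Delta^z_I$ does not depend on
$z_{I^c}$, which can therefore be replaced by $\xi_{I^c}$. Since $2^m\tau_0<1$,
the $2^d$ terms of $\Delta_I^z(x_I)$ then all have norm at most $y$ with positive
probability. So $\Delta_I^z$ is bounded. By \eqref{eq:Mobius},
$f-\sum_{|I|=d}\Delta_I^z$ has degree at most $d-1$, and it satisfies the
hypothesis with a larger $y$.

\emph{Step 2.} Let $K<\infty$ be the supremum of $\norm{f[x_s]}_2$ over all
sections. Taking $z=\xi$ in \eqref{eq:Mobius} gives
$\norm{f[x_r]}_2\leq2^m(1+|r|)^mK$ for sets $r$ of any size. Fix a section $x_s$
and let $g=f(x_s,\cdot)$. The real function $\varphi=\norm g$ then satisfies
$\norm{\varphi[x'_r]}_2\leq CK2^{m|r|}$ for all $r$ and $x'_r$. By
Lemma~\ref{lem:hyper} in the Appendix, $\norm{T_\rho\varphi}_q\leq CK$ for all
$\rho\leq\rho_*:=2^{-m-4}(\log q)/q$.

Now $T_\rho g(x)$ is a polynomial of degree at most $m$ in $\rho$, with
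$T_1g=g$ and $\norm{T_\rho g(x)}\leq T_\rho\varphi(x)$. Apply \eqref{eq:Lagrange}
with $\rho_l=l\rho_*/m$ and take $L^q$ norms. We get
\begin{equation}\label{eq:K}
\norm{f[x_s]}_q\leq C(q/\log q)^mK .
\end{equation}

\emph{Step 3.} By H\"older's inequality and \eqref{eq:K} with $q=4$, we have
$K\leq y+C\tau_0^{1/4}K$. Hence $K\leq2y$ if $\tau_0$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:moments}}

Put $\tau=3^{-m}\tau_0/2$ and $\eta_0=2^{-m-1}\tau_0$. Note that $Q_s(x_s)>y$ if
and only if $\PP(\norm{f[x_s]}>y)>\tau$. The lower bound in \eqref{eq:main} thus
follows from Lemma~\ref{lem:cover} with $A=\{\norm f>t\}$ and $\theta=\tau$. The
upper bound rests on a truncation which preserves the degree.

\begin{Lemma}\label{lem:trunc}
For every $y>0$ there are a family $\fB$ with $w(\fB)\leq C\,\PP(M>y)$ and a
polynomial $\til f$ of degree at most $m$ such that $\til f=f$ at all points
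avoiding $\fB$, and $\PP(\norm{\til f[x_s]}>3^my)\leq\tau_0$ for every section.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:cover} gives a family $\fB^0$ with $w(\fB^0)\leq4^m\PP(M>y)$ such
that $Q_s(x_s)\leq y$ whenever $x_s$ avoids $\fB^0$. For $z\in S^N$, define
$\fB^z$ by
\[
B^z_s=\{x_s:(x_s,z_r)\in B^0_{s\cup r}\text{ for some }r\subset s^c
\text{ with }|s\cup r|\leq m\}.
\]
By Fubini's theorem, $\E\,w(\fB^\xi)\leq2^mw(\fB^0)$. Fix $z$ with
$w(\fB^z)\leq2^mw(\fB^0)$, and let $\fB\supset\fB^z$ be the $\eta_0$-closed family
given by Lemma~\ref{lem:closure}. Define
\[
\til f(x)=\sum_{|I|\leq m}\Delta^z_I(x_I)\,\ind\{x_I\text{ avoids }\fB\}.
\]
By \eqref{eq:Mobius}, $\til f=f$ at the points avoiding $\fB$.

Fix a section $x_s$ and write $\til f[x_s]=\sum_{u\subset s}Z_u$, where $Z_u$
collects the terms with $I\cap s=u$. If $x_u$ meets $\fB$, then $Z_u=0$.
Otherwise, all the indicators in $Z_u$ equal one with probability at least
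$1-\eta_0$. On this event, \eqref{eq:Mobius} and M\"obius inversion over the
subsets of $s$ give
\[
Z_u=\sum_{v\subset u}(-1)^{|u\setminus v|}f[x_v,z_{s\setminus v}].
\]
Since $x_v$ avoids $\fB^z$, the section $(x_v,z_{s\setminus v})$ avoids $\fB^0$.
Each term therefore exceeds $y$ in norm with probability at most $\tau$. There are
at most $3^m$ pairs $(u,v)$, so
$\PP(\norm{\til f[x_s]}>3^my)\leq2^m\eta_0+3^m\tau=\tau_0$.
\end{proof}

Let $C_1\geq1$ be a constant to be chosen. For $k\geq0$, put $n=2^k$ and let
$\fB_k$, $\til f_k$ be given by Lemma~\ref{lem:trunc} with $y=t/(C_1n^m)$. Take
$q=2n\log(2n)+2$, so that $q/\log q\leq5n$. By Proposition~\ref{prop:bounded},
$\norm{\til f_k[x_s]}_q\leq Ct/C_1$ for every section. We choose $C_1$ so that
this is at most $t/e$. Then
\[
\PP(\norm{\til f_k[x_s]}>t)\leq e^{-q}\leq(2n)^{-2n}\leq e\,\PP(\Pi=2^{k+1}).
\]
Lemma~\ref{lem:scales} with $A=\{\norm f>t\}$ now gives
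\[
\PP(\norm{f(\xi)}>t)\leq C\,\PP(C_1M>t)
+C\sum_{k\geq1}\PP(\Pi=2^k)\,\PP(C_12^{km}M>t).
\]
The first probability and the series are both at most $\PP(C_1(1+\Pi)^mM>t)$. This
proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:moments}, integrate \eqref{eq:main}. The first claim
follows from $\Phi(\lambda u)\leq K\lambda^{\log_2K}\Phi(u)$ for $\lambda\geq1$.
The second follows from $\norm{(1+\Pi)^m}_q\leq C(q/\log q)^m$ and
$Q_s(x_s)\leq\tau^{-1}\E\norm{f[x_s]}$.\qed

\subsection{Proof of Theorem~\ref{thm:HJ}}

Let $A=\{\norm f>t\}$. For $x,x'\in S^N$ and $\delta\in\{0,1\}^N$, let $F(\delta)$
be the value of $f$ at the point whose $i$-th coordinate is $x_i$ if $\delta_i=1$
and $x_i'$ otherwise. This is a polynomial of degree at most $m$ in $\delta$.
Under $\PP_\rho$, let the $\delta_i$ be independent Bernoulli variables of mean
$\rho$. Let $\delta^i$ be $\delta$ with the $i$-th coordinate flipped, and put
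\[
\alpha_\rho(x,x')=\PP_\rho(\norm{F}>t),\qquad
\beta_\rho(x,x')=\PP_\rho\big(\max_i\norm{F(\delta)-F(\delta^i)}>t\big).
\]
Then $\E\alpha_\rho(x,\xi')=T_\rho\ind_A(x)$,
$\E\alpha_\rho(\xi,\xi')=\PP(\xi\in A)$ and $\E\beta_\rho(\xi,\xi')=\PP(D>t)$.

Take $m+1$ equally spaced nodes $\rho$ from $1/4$ to $3/4$, and suppose that
$\alpha_\rho\leq4^{-m}\tau_0$ at each of them. Then
Proposition~\ref{prop:bounded} applies to $F$ under each $\PP_\rho$. It gives
$\E_\rho\norm{F[e_i]}\leq Ct$ for every $i$ and each value $e_i\in\{0,1\}$ of the
$i$-th coordinate. By \eqref{eq:Lagrange} applied to $\rho\mapsto\E_\rho F[e_i]$,
we get $D\leq Ct$ at $(x,x')$. Markov's inequality for $\alpha_\rho(\xi,\xi')$
proves the first claim.

For \eqref{eq:HJ}, let $c=\tau_0/(2(m+1)^2)$ and $K=\lceil k/c\rceil$. Use the
nodes $\rho=1/(lK)$ with $1\leq l\leq m+1$. Fix the coordinates of a section $e_s$
one at a time. Each step changes at most one coordinate, and each intermediate
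point has density at most $\rho^{-m}$ with respect to $\PP_\rho$. Hence
\[
\PP_\rho\big(\norm{F[e_s]}>(m+1)t\big)\leq\alpha_\rho+m\rho^{-m}\beta_\rho .
\]
If the right-hand side is at most $\tau_0$ at all the nodes, then
Proposition~\ref{prop:bounded} and \eqref{eq:Lagrange} give
$\norm{f(x)}\leq C_2K^mt$, with $C_2=C_2(m)$. So if $\norm{f(x)}>C_2K^mt$,
integrating over $x'$ shows that at some node
\[
\rho^{-m}\E\beta_\rho(x,\xi')\geq c\qquad\text{or}\qquad T_\rho\ind_A(x)\geq c .
\]
For $x=\xi$, the first event has probability at most $Ck^m\PP(D>t)$.

For the second event, put $n=1/\rho$ and $\pi=\PP(\xi\in A)$. We may assume that
$0<\pi<2^{-1/c}$. Assign the indices independently and uniformly to $n$ classes
$s_1,\dots,s_n$. Then $nT_\rho\ind_A$ is the average over assignments of
$\sum_aE_{s_a^c}\ind_A$. For a fixed assignment, the summands evaluated at $\xi$
are independent, lie in $[0,1]$ and have mean $\pi$. Jensen's inequality gives
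$\E\exp(\lambda nT_\rho\ind_A(\xi))\leq(1+e^\lambda\pi)^n$ for $\lambda\geq0$.
With $e^\lambda=1/\pi$ we obtain
\[
\PP(T_\rho\ind_A(\xi)\geq c)\leq(2^{1/c}\pi)^{cn}\leq(2^{1/c}\pi)^k .
\]
Summing over the nodes ends the proof.\qed

\subsection{Proof of Theorems~\ref{thm:type} and~\ref{thm:Hilbert}}

We prove both theorems together, with $p=2$ in the Hilbert case. We may assume
that $Y_\emptyset<\infty$. For $\lambda\geq2$, put
\[
\Lambda_s(h)=\lambda^{a_{|s|}}Y_s\quad\text{(type $p$)},\qquad
\Lambda_s(h)=\max_k\lambda^{|s|+k/2}Y_{s,k}\quad\text{(Hilbert)}.
\]
In both cases $\Lambda_s(h)\geq Y_s$.

\subsubsection{Bounded kernels}

We use two published results. Let $G_{\mathbf i}$ be integrable kernels indexed by
$d$-tuples $\mathbf i$ of distinct indices. Let $\xi^1,\dots,\xi^d$ be independent
copies of $\xi$, and put
$Z=\sum_{\mathbf i}G_{\mathbf i}(\xi^1_{i_1},\dots,\xi^d_{i_d})$. The decoupling
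inequality \cite[Theorem~3.1.1]{dlPG} states that for $q\geq1$,
\[
\Big\lVert\sum_{\mathbf i}G_{\mathbf i}(\xi_{i_1},\dots,\xi_{i_d})\Big\rVert_q
\leq C_d\norm Z_q .
\]
Suppose now that the kernels are degenerate and Hilbert-valued, and view $G$ as a
function on $\Omega^d$. The bounded case of \cite[Theorem~1]{AL} states that for
$q\geq2$,
\begin{equation}\label{eq:AL}
\norm Z_q\leq C_d\sum_{J\subset[d]}\sum_\cP q^{|J|+\deg\cP/2}
\sup_{\omega_J}\norm{G(\omega_J,\cdot)}_\cP ,
\end{equation}
where $\cP$ runs over the partitions of $\{0,\dots,d\}\setminus J$.

Let $u\subset s$, and let $x_u$ be a section for which the kernels
$h_I(x_u,\cdot)$, $I\supset u$, are degenerate. Then
\begin{equation}\label{eq:Lp}
\Big\lVert\max_n\Big\lVert\sum_{I\subset[n],\ I\cap s=u}
h_I(x_u,\xi_{I\setminus u})\Big\rVert\Big\rVert_p\leq CY_u(x_u).
\end{equation}
Indeed, the sum is a martingale for $n\geq\max u$ and vanishes before. So
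\eqref{eq:Lp} follows from Doob's inequality, decoupling, symmetrization in each
copy, and $m-|u|$ applications of the type inequality.

\begin{Lemma}\label{lem:Bernstein}
Let the kernels $g_I$ be bounded, with $E_ig_I=0$ everywhere for $i\in I$. Let $G$
be the polynomial $(\sum_{I\subset[n]}g_I)_{n\leq N}$. If $\Lambda_s(g)\leq y$ at
every section, then $\norm{G[x_s]}_\lambda\leq Cy$ for every section.
\end{Lemma}

\begin{proof}
Split $G[x_s]$ according to $u=I\cap s$, and let $d=m-|u|$. By Doob's inequality
and decoupling, it suffices to bound $\norm Z_\lambda$ for the kernels
$G_{\mathbf i}=g_{u\cup\{i_1,\dots,i_d\}}(x_u,\cdot)$ with indices outside $s$.
Restricting the indices does not increase the norms \eqref{eq:norms}, so the
Hilbert case follows from \eqref{eq:AL}.

In type $p$, we have
$\norm{\sum_i\varepsilon_ib_i}_\lambda\leq C\lambda^{1/p'}b$, where
$b^p=\sum_i\norm{b_i}^p$. Indeed, the $\lfloor\lambda\rfloor$ largest vectors
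contribute at most $\lambda^{1/p'}b$ by H\"older's inequality. The others satisfy
$\sum\norm{b_i}^2\leq\lambda^{1-2/p}b^2$. By the bounded differences inequality,
they contribute at most $Tb+C\lambda^{1/p'}b$. Symmetrizing, and iterating this
bound with Minkowski's inequality, we get
\[
\norm Z_\lambda\leq C\lambda^{d/p'}\norm V_\lambda^{1/p},\qquad
V=\sum_{\mathbf i}\norm{G_{\mathbf i}(\xi^1_{i_1},\dots,\xi^d_{i_d})}^p.
\]

We bound the moments of $V$ as in \cite{JOR}. Let $n=\lceil\lambda\rceil$, and
condition on at most $n$ variables from each copy. Group the terms of $V$
according to the conditioned variables which they contain. This shows that the
conditional mean of $V$ is at most
\[
\nu:=C\sum_{j=0}^d\lambda^j\big(y\lambda^{-a_{|u|+j}}\big)^p.
\]
Expanding $V^{l-1}$ gives $\E V^l\leq\nu\,\E V^{l-1}$ for $l\leq n$, and hence
$\norm V_\lambda\leq\nu$. Since $d/p'+j/p=a_{|u|+j}-|u|$, the lemma follows.
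\end{proof}

\subsubsection{Truncation}

Fix $\lambda\geq2$ and $y>0$. Put $\kappa=m(2m+2)p'$ and
$\eta=\eta_0\lambda^{-\kappa}$. Let $\fE$ consist of the sections at which
$\Lambda_s(h)>y$, together with those at which some $h_I(x_s,\cdot)$ is not
degenerate. The latter form null sets. Lemmas~\ref{lem:cover}
and~\ref{lem:closure} give an $\eta$-closed family $\fB$ such that the sections
avoiding $\fB$ avoid $\fE$, and
\begin{equation}\label{eq:weight}
w(\fB)\leq C\lambda^{\kappa m}\,\PP\Big(\max_{|s|\leq m}\Lambda_s(h)(\xi_s)>y\Big).
\end{equation}
Put $\til h_I(x_I)=h_I(x_I)\ind\{x_I\text{ avoids }\fB\}$ and $g_I=L_I\til h_I$.
These kernels are bounded. Let $F$ and $G$ be the polynomials
$(\sum_{I\subset[n]}\til h_I)_n$ and $(\sum_{I\subset[n]}g_I)_n$. We claim that
\begin{equation}\label{eq:claim}
\norm{F[x_s]}_\lambda\leq Cy\quad\text{for every section.}
\end{equation}

\emph{Step 1: $\Lambda_s(\til h)\leq Cy$ at every section.} This is clear if $x_s$
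meets $\fB$, since the truncated kernels then vanish. It is also clear in type
$p$. The remaining case needs an argument, because truncation may increase the
norms \eqref{eq:norms}.

Let $x_s$ avoid $\fB$ and $d=m-|s|$. Let $H$ and $\til H$ be the functions on
$\Omega^d$ attached to $x_s$ by $h$ and $\til h$. We have $\norm H_2\leq y$, and
$\norm{\til H(\omega_J,\cdot)}_2\leq y$ for all $J\subset[d]$ and all $\omega_J$.
By \eqref{eq:closed}, $H-\til H$ is supported on a set
$\bigcup_{J\neq\emptyset}\{\omega_J\in A_J\}$ with
$\sum_J\mu^{|J|}(A_J)\leq C\eta$.

Let $\Psi$ be a product of test functions $\psi_0,\dots,\psi_k$ as in
\eqref{eq:norms}, and let $R\geq1$. For a non-empty set $J$ of coordinates of
$\psi_l$, put $V_J=\{\omega_J:\norm{\psi_l(\omega_J,\cdot)}_2>R\}$. This set has
measure at most $R^{-2}$. Replace $\psi_l$ by $0$ whenever $\omega_J\in V_J$ for
one of these sets $J$, and call the new product $\Psi'$. It is still admissible in
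\eqref{eq:norms}, and $\norm{\Psi'(\omega_J,\cdot)}_2\leq R^d$ for all
$J\subset[d]$ and all $\omega_J$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\langle\til H,\Psi-\Psi'\rangle|
&\leq\Big(\sum_J\int_{V_J}\norm{\til H(\omega_J,\cdot)}_2^2\Big)^{1/2}\leq Cy/R,\\
|\langle H-\til H,\Psi'\rangle|
&\leq y\Big(\sum_J\int_{A_J}\norm{\Psi'(\omega_J,\cdot)}_2^2\Big)^{1/2}
\leq Cy\eta^{1/2}R^d .
\end{align*}
The choice $R=\eta^{-1/(2m+2)}$ gives
$\norm{\til H}_\cP\leq\norm H_\cP+Cy\lambda^{-m}$. This is enough, since
$|s|+k/2\leq m$.

\emph{Step 2: $\norm{G[x_s]}_\lambda\leq Cy$.} Write
$g_I=L_sL_{I\setminus s}\til h_I$. The operator $L_{I\setminus s}$ has norm at
most $2^m$ on $L^p$. In the Hilbert case, it acts on each test function in
\eqref{eq:norms} as an orthogonal projection. The operator $L_s$ is an integral
over sections against a signed measure of total variation at most $2^m$. Step~1
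therefore gives $\Lambda_s(g)\leq Cy$ everywhere, and Lemma~\ref{lem:Bernstein}
applies.

\emph{Step 3: $F-G$ is small.} For $|v|\leq m$, define the $\B^N$-valued functions
\[
F_v=\Big(\sum_{v\subset I\subset[n]}\til h_I\Big)_n,\qquad
F_v^0=\Big(\sum_{v\subset I\subset[n]}h_I\Big)_n,\qquad
G_v=\Big(\sum_{v\subset I\subset[n]}L_{I\setminus v}\til h_I\Big)_n .
\]
We show that, for every section $x_v$,
\begin{equation}\label{eq:small}
\E\norm{(F_v-G_v)[x_v]}\leq C\eta^{1/p'}y .
\end{equation}
If $x_v$ meets $\fB$, both terms vanish. So assume that $x_v$ avoids $\fB$.

Let $x_s$ be a section with $s\cap v=\emptyset$, and split $F_v[x_v,x_s]$
according to $u=I\cap s$. A piece vanishes unless $x_{v\cup u}$ is a section
avoiding $\fB$. In that case it equals the corresponding piece for $h$ with
probability at least $1-\eta$, and the latter has $L^p$ norm at most $Cy$ by
\eqref{eq:Lp}. As $2^m\eta\leq\tau_0/2$, Markov's inequality gives
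$\PP(\norm{F_v[x_v,x_s]}>Cy)\leq\tau_0$ for $C$ large enough.
Proposition~\ref{prop:bounded} then yields $\norm{F_v[x_v]}_p\leq Cy$.

By \eqref{eq:Lp}, we also have $\norm{F_v^0[x_v]}_p\leq Cy$. These two variables
coincide with probability at least $1-\eta$. H\"older's inequality thus gives
$\E\norm{(F_v-F_v^0)[x_v]}\leq C\eta^{1/p'}y$.

Let $T_\rho$ act on the coordinates outside $v$. The coefficient of
$\rho^{m-|v|}$ in $T_\rho(F_v-F_v^0)[x_v]$ is almost surely $(G_v-F^0_v)[x_v]$.
Since $T_\rho$ is a contraction of $L^1$, \eqref{eq:Lagrange} gives
$\E\norm{(G_v-F_v^0)[x_v]}\leq C\eta^{1/p'}y$. This proves \eqref{eq:small}.

Finally, $L_v(F-G)=L_v(F_v-G_v)$ and
$\mathrm{Id}=\sum_{v\subset s}E_{s\setminus v}L_v$. So \eqref{eq:small} gives
$\E\norm{(F-G)[x_s]}\leq C\eta^{1/p'}y$ for every section. By Markov's inequality
and Proposition~\ref{prop:bounded},
\[
\norm{(F-G)[x_s]}_\lambda\leq C\lambda^m\eta^{1/p'}y\leq Cy .
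\]
Together with Step~2, this proves \eqref{eq:claim}.

\subsubsection{Summation over the scales}

Take $y=t/C_3$, with $C_3$ so large that the bound in \eqref{eq:claim} is at most
$e^{-4}t$. Then $\PP(\norm{F[x_s]}>t)\leq e^{-4\lambda}$ for every section.
Moreover, $\norm{F(\xi)}=U^*$ when $\xi$ avoids $\fB$. Let $\fB_k$ be the family
obtained for $\lambda=2^{k+1}$. Lemma~\ref{lem:scales} and \eqref{eq:weight} give,
in type $p$,
\[
\PP(U^*>t)\leq C\sum_{\lambda\in\{2,4,8,\dots\}}\lambda^{\kappa m}e^{-2\lambda}
\sum_{j=0}^m\PP(C_3\lambda^{a_j}M_j>t).
\]
Since $\lambda^{\kappa m}e^{-2\lambda}\leq C\,\PP(\lambda\leq\Theta<2\lambda)$,
this proves Theorem~\ref{thm:type}. The same lines, with
$\lambda^{j+k/2}M_{j,k}$ in place of $\lambda^{a_j}M_j$, prove
Theorem~\ref{thm:Hilbert}.\qed

\subsection{Proof of Proposition~\ref{prop:opt}}

In each example, $U_N$ is a product of $m$ sums of independent centered variables,
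taken over disjoint blocks of indices. It is thus a degenerate $U$-statistic of
order $m$.

(1) Take $U_N=\varepsilon_1\cdots\varepsilon_{m-1}\sum_{i\geq m}\varepsilon_ib_i$.
Then $M_j^p\leq\sum_i\norm{b_i}^p$ for all $j$. Integrating \eqref{eq:type} gives
the type inequality.

(2) Suppose that $a_j=(m+j)/2$ can be replaced by some $b\in[0,a_j)$. Let
$K\geq e$, $x\geq K^2$ and $\nu=x/K^2$. Use blocks of size $n$. In the first $j$
blocks, the variables equal $\pm1$ with probability $\nu/(2n)$ each, and $0$
otherwise. In the other blocks they equal $\pm n^{-1/2}$. For large $n$ we have
$M_k\leq\nu^{(j-k)/2}$ when $k\leq j$, and $M_k\to0$ uniformly when $k>j$.

As $n\to\infty$, $U_N$ converges in law to a product of independent variables.
Among them, $m-j$ are standard Gaussian, and $j$ are distributed as a sum $Z$ of a
Poisson$(\nu)$ number of random signs. For $l=\lceil x/\log K\rceil$, we have
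$\PP(Z=l)\geq e^{-\nu}(\nu/2l)^l\geq e^{-8x}$. Put
$t=\frac12x^{(m+j)/2}(\log K)^{-j}$. Then $\liminf_n\PP(U^*>t)\geq e^{-cx}$, with
$c$ depending only on $m$.

On the right-hand side of \eqref{eq:type}, the terms with $k>j$ tend to $0$ as
$n\to\infty$. For $k<j$,
\[
\PP(C\Theta^{a_k}M_k>t)\leq
\exp\Big(-x\Big(\frac{K^{j-k}}{2C(\log K)^j}\Big)^{2/(m+k)}\Big),
\]
which is at most $e^{-2cx}$ once $K$ is fixed large enough. The remaining term is
at most $\PP(C\Theta^b>t)$, which is $o(e^{-cx})$ as $x\to\infty$. This is a
contradiction.

(3) We may assume $K\geq1$. Take
$U_N=\varepsilon_1'\cdots\varepsilon_{m-2}'\,\zeta\,W$, where the
$\varepsilon_i'$ are random signs and $W=n^{-1/2}\sum_{i\leq n}\varepsilon_i$ with
$n>K^2$. The variable $\zeta$ equals $\pm1$ with probability $\delta/2$ each, and
$0$ otherwise. Then $M_0=\delta^{1/2}$ and $M_j\leq1$ for all $j$. At $t=K$, the
inequality would give $\delta\,\PP(|W|>K)\leq K^{1-q}\delta^{q/2}$. This is false
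for small $\delta$.\qed

\subsection{Proof of the results of Section~\ref{sec:app}}

\begin{proof}[Proof of Corollary~\ref{cor:BK}]
Necessity follows from the first inequality of Theorem~\ref{thm:HJ}. By
\eqref{eq:Lp},
$\PP(\max_{k\leq n}\norm{U_k}>\varepsilon n^\alpha)=O(n^{m-\alpha p})$ for every
$\varepsilon>0$. Sufficiency then follows from \eqref{eq:HJ}, with an integer $k$
such that $k(\alpha p-m)>\gamma+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FN}]
We apply Theorem~\ref{thm:Hilbert}. For $|s|=j\geq1$, we have
$Y_{s,k}\leq Y_{s,0}$, and $Y_{s,0}(\xi_s)$ is at most $N^{(m-j)/2}$ times a copy
of $R_j$. Markov's inequality and a union bound over $s$ give the polynomial term.

It remains to check that $M_{0,k}\leq CN^{m/2}\sigma_k$. Suppose first that
repeated indices are allowed in $H_{x_\emptyset}$. Summing each test function over
its indices then gives the bound $N^{m/2}\sigma_k$. To exclude repeated indices,
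we multiply by $\prod_{a<b}(1-\E\varepsilon_{i_a}\varepsilon_{i_b})$. Each factor
at most doubles the norms \eqref{eq:norms}, because signs which depend on a single
coordinate can be absorbed in the test functions.
\end{proof}

\appendix
\section{Hypercontractivity for global functions}

Inequalities of the following kind originate in \cite{KLLM}. For powers of a
finite probability space, the lemma is, up to the constant, Theorem~1.3 of Keller,
Lifshitz and Marcus \cite{KLM}. We include a proof, by tensorization like theirs,
because we need arbitrary product spaces.

\begin{Lemma}\label{lem:hyper}
Let $b\geq1$, and let $\varphi\colon S^N\to\R$ be bounded and measurable. Suppose
that $\norm{\varphi[x_r]}_2\leq b^{|r|}$ for all $r\subset[N]$ and all $x_r$. Then
$\norm{T_\rho\varphi}_q\leq1$ for $q\geq2$ and $0\leq\rho\leq(\log q)/(16bq)$.
\end{Lemma}

\begin{proof}
Put $\beta=1/(2b)$, so that $\rho\leq\beta(\log q)/(8q)$. For $a,z$ in a Hilbert
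space, Taylor's formula gives
\[
|a+\rho z|^q-|a|^q-q\rho|a|^{q-2}\langle a,z\rangle
\leq\tfrac12q^2\rho^2|z|^2(|a|+\rho|z|)^{q-2}.
\]
If $|z|\leq4|a|/\beta$, then $(|a|+\rho|z|)^{q-2}\leq\sqrt q\,|a|^{q-2}$, and the
right-hand side is at most $\frac q8|a|^{q-2}|z|^2$. Otherwise
$|a|+\rho|z|\leq\beta|z|/2$, and the right-hand side is at most $\beta^q|z|^q$.
Hence every bounded centered random vector $Z$ satisfies
\begin{equation}\label{eq:one}
\E|a+\rho Z|^q\leq\big(|a|^2+\tfrac14\E|Z|^2\big)^{q/2}+\beta^q\,\E|Z|^q .
\end{equation}

Let $T^{r}_{1/2}=\prod_{i\in r}(E_i+\frac12L_i)$. We claim that every bounded
Hilbert-valued $\varphi$ satisfies
\[
\E|T_\rho\varphi|^q\leq\sum_{r\subset[N]}\beta^{q|r|}\,\E A_r^{q/2},\qquad
A_r=E_{r^c}\big|L_rT^{r^c}_{1/2}\varphi\big|^2 .
\]
This follows by induction on $N$. Apply \eqref{eq:one} in the last coordinate. For
the first resulting term, use the induction hypothesis for
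$T^{\{N\}}_{1/2}\varphi$, viewed as a function of the other coordinates with
values in $L^2(\mathrm{law}(\xi_N))$. For the second, use it for $L_N\varphi$ with
$x_N$ fixed.

Under the assumption of the lemma, expanding $L_r$ gives
$A_r^{1/2}\leq(1+b)^{|r|}\leq\beta^{-|r|}$. Therefore
$\beta^{q|r|}A_r^{q/2}\leq\beta^{2|r|}A_r\leq4^{-|r|}A_r$. Since
$\E A_r=\sum_{v\supset r}4^{-|v\setminus r|}\E\varphi_v^2$, we conclude that
\[
\E|T_\rho\varphi|^q\leq\sum_v2^{-|v|}\,\E\varphi_v^2\leq\E\varphi^2\leq1 .\qedhere
\]
\end{proof}

\end{document}
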